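\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\St}{\mathsf S}
\newcommand{\Ha}{\mathsf H}
\DeclareMathOperator{\dist}{dist}

\title{Rate-independent undecidability of permanence:\\ four species, or one irreversible reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several structural conditions guarantee that a reaction network is permanent for all values of its rate constants, even when these vary in time. We prove that no algorithmically verifiable condition covers all networks with this property. From any program we compute a network with four species. If the program runs forever, the network is permanent for all rate functions bounded away from zero and infinity. If the program halts, then for every such choice of rates an open set of trajectories converges to the origin. The same alternative between permanence and extinction holds for networks made of reversible binding reactions $A+B\rightleftharpoons C$ and a single degradation reaction $W\to0$. In both classes persistence and permanence are therefore undecidable, whether they are required for some rates, for all constant rates, or for all variable rates.
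\end{abstract}

\section{Introduction}

Rate constants of biochemical reactions are rarely known, and often they are not constant. A central aim of Chemical Reaction Network Theory is therefore to predict the fate of a system from its list of reactions alone. The most basic question is whether every species survives (\emph{persistence}), and whether all concentrations eventually stay between fixed positive bounds (\emph{permanence}).

Craciun, Nazarov and Pantea \cite{CNP} studied this question for \emph{$\kappa$-variable} mass-action systems, whose rates move freely in a compact subset of $(0,\infty)$. They introduced the endotactic condition, gave a finite test for it, and proved that it implies permanence for two species. Much progress followed, by Anderson \cite{And}, Pantea \cite{Pan}, Gopalkrishnan, Miller and Shiu \cite{GMS}, and Craciun \cite{Cra}, among others. A recent preprint \cite{OAI} proves permanence of all weakly reversible systems with constant rates. Criteria that reach beyond endotactic networks are due to Angeli, De Leenheer and Sontag \cite{ADS} and to Brunner and Craciun \cite{BC}. These sufficient conditions are partial answers to the following problem.

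\smallskip
\noindent\textbf{Characterization Problem.} \emph{Determine from the list of reactions whether all $\kappa$-variable systems of a network are permanent.}
\smallskip

We show that this problem has no algorithmic solution, and that even a much coarser distinction is impossible: \emph{no algorithm separates the networks that are permanent for all variable rates from those that have an open set of dying trajectories for all variable rates.} This holds within each of two classes:
\begin{itemize}
\item networks with \emph{four species} (Theorem \ref{thm:four});
\item networks of \emph{reversible binding reactions and one degradation reaction} (Theorem \ref{thm:bind}).
\end{itemize}
A network of the second class becomes reversible when one reaction is deleted, and is then permanent for all constant rates by \cite{OAI}. So undecidability begins one reaction away from the reversible networks. It also follows that every method of certifying persistence by finite, checkable certificates misses some four-species network that is permanent for all variable rates (Section \ref{sec:cons}).

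Undecidability has a long history in dynamics. Machines can be simulated by planar piecewise affine maps \cite{Moo,KCG} and by piecewise constant vector fields \cite{AMP}, and stability of saturated linear systems is undecidable \cite{BBKT}. Mass-action systems with prescribed rate constants are Turing complete \cite{FLBP}. Closest to this paper are the theorem of Korda \cite{Kor} that Lyapunov stability of polynomial vector fields is undecidable, already in dimension five, and the theorem of Shevchenko, Liu and Liu \cite{SLL} on global asymptotic stability. Those results concern systems with specified coefficients. Here each coefficient is an unknown function of time with unknown bounds, so the computation has to be carried by the stoichiometry alone.

We borrow from \cite{Moo,AMP} the idea of routing a planar machine through polyhedral tubes. Restarting a machine is also a feature of \cite{Kor}. The comparison of monomials up to constants comes from \cite{CNP} and from the tropical approximation of reaction systems \cite{NGVR}.

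\section{Definitions and notation}

We write $|\cdot|$ for the maximum norm and $\e_i$ for the standard basis vectors. The letters $c$ and $C$ denote positive constants, which may change from line to line. They may depend on the network, on the rate bound $\eta$ and on the compatibility class, but not on the rate functions or the trajectory.

\subsection{$\kappa$-variable mass-action systems}

A \emph{reaction network} with $d$ species is a finite set of reactions $P\to P'$, where $P\ne P'$ are in $\mathbb Z^d_{\ge0}$. For $0<\eta<1$, an \emph{$\eta$-rate} is a family of measurable functions $\kappa_{P\to P'}:[0,\infty)\to[\eta,1/\eta]$. It defines the system
\begin{equation}\label{eq:ma}
\dot x=\sum_{P\to P'}\kappa_{P\to P'}(t)\,x^P(P'-P).
\end{equation}
A \emph{compatibility class} is a nonempty intersection of $\R^d_{>0}$ with a translate of the span of the vectors $P'-P$. A solution stays in its class for as long as it exists.

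\begin{definition}
A network is \emph{structurally permanent} if for each $\eta$ and each class $\Sigma$ there is a compact set $K\subset\Sigma$ such that, for every $\eta$-rate, every solution in $\Sigma$ exists for all $t\ge0$ and eventually stays in $K$.

A network has \emph{structural extinction} if for each $\eta$ and each class $\Sigma$ there is a nonempty relatively open set $O\subset\Sigma$ such that, for every $\eta$-rate, every solution starting in $O$ is bounded and has a coordinate that tends to $0$.
\end{definition}

\subsection{Logarithmic systems}

Let $\mathcal A=\{\pm\e_1,\dots,\pm\e_4\}$ be the set of \emph{directions}. A function on $\R^4$ is called \emph{PL} if it is continuous, and linear with rational coefficients on each cone of a finite rational fan. Given PL functions $\varphi_a$, $a\in\mathcal A$, an \emph{$\eta$-path} is a maximal forward solution of
\begin{equation}\label{eq:log}
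\dot u=\sum_{a\in\mathcal A}k_a(t)\,e^{\varphi_a(u)}\,a
\end{equation}
for some measurable $k_a:[0,\infty)\to[\eta,1/\eta]$.

\begin{remark}\label{rem:time}
Multiply the right side of \eqref{eq:log} by a continuous function $\chi(u)>0$. In the time $\tau=\int\chi(u)\,dt$, a maximal solution of the new equation traces a whole $\eta$-path. Indeed, it could fall short only by staying bounded while $\tau$ stays bounded. But a bounded solution exists for all $t$ and has $\chi\ge c$.
\end{remark}

The next lemma converts the exponentials in \eqref{eq:log} into sums of monomials.

\begin{lemma}\label{lem:convex}
From PL functions $\varphi_a$ one can compute an integer $N\ge1$, a PL function $\Psi$ and finite nonempty sets $Y_a\subset\mathbb Z^4_{\ge0}$ such that
\[
\max_{y\in Y_a}\,(-y\cdot u/N)=\varphi_a(u)+\Psi(u)\qquad(a\in\mathcal A,\ u\in\R^4).
\]
\end{lemma}

\begin{proof}
Choose rational linear forms $l_1,\dots,l_n$ whose kernels contain all walls of all the fans. For a large integer $K$, each function $\varphi_a+K\sum|l_j|$ is convex across every wall, hence convex. It is therefore the maximum of finitely many rational linear forms. Subtract $K'(u_1+\dots+u_4)$, with $K'$ so large that all coefficients of these forms become negative, and let $N$ be a common denominator.
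\end{proof}

\section{An illustrative example}

Consider the reactions $X_1+X_3\to2X_1+X_3$ and $X_1+2X_2\to X_1+3X_2$. In the coordinates $u_i=-\log x_i$ they give
\[
\dot u_1=-\kappa_1e^{-u_3},\qquad \dot u_2=-\kappa_2e^{-u_1-u_2},\qquad \dot u_3=0 .
\]
The form $g=u_3-u_1-u_2$ increases, and $du_2/du_1=(\kappa_2/\kappa_1)e^{g}$. Start with $g<0$. Until $g$ vanishes, $u_2$ changes by at most $\eta^{-2}\int_{-\infty}^0e^g\,dg=\eta^{-2}$. Afterwards $u_1$ changes by at most $\eta^{-2}$. So the trajectory follows a broken line, first in the direction $-\e_1$ and then in the direction $-\e_2$. It performs the assignment $u_1\leftarrow u_3-u_2$ with an error that is bounded independently of the size of $u$.

With four coordinates we can chain such assignments cyclically: three coordinates hold data while the fourth is overwritten. Up to scale, three numbers give a point in the plane, and that is enough to run a program. We make every step of the program shrink $u$ strongly. Then the errors do not accumulate, and the computation remains correct until $u$ is of bounded size, that is, until $x$ has returned to a fixed compact set.

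If the program halts, the trajectory enters a \emph{pump}, which at least squares $|u|$ and restarts the program. For large $u$ this outweighs the contraction during any fixed number of steps, whatever the rates. Finally, a trajectory that stays away from the pump descends a Lyapunov function, while one that comes near the pump is forced to start the program correctly.

\section{Programs, planar machines and recurrences}

A \emph{program} $F$ is a finite list of positive fractions together with a positive integer $n_0$. Starting from $n=n_0$, it repeatedly replaces $n$ by $fn$, where $f$ is the first fraction in the list for which $fn$ is an integer. It halts if there is none. Conway \cite{Con} showed that from any Turing machine and input one can compute a program that halts if and only if the machine does. In particular, the set of programs that run forever is not recursively enumerable.

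\subsection{Planar machines}

A \emph{planar machine} has finitely many states and finitely many instructions $\iota:s\to s'$. Each instruction has a compact rational rectangle $\Delta_\iota\subset[0,1]^2$ and a rational affine map $A_\iota$ of positive determinant, with $A_\iota\Delta_\iota\subset[0,1]^2$. It sends the configuration $(s,\zeta)$, $\zeta\in\Delta_\iota$, to $(s',A_\iota\zeta)$. We write $\zeta=(p,q)$, and put $I_0=[\frac12,1]$ and $I_+=[0,\frac14]$.

The following lemma is a version of the classical two-counter simulation \cite{Min}, made injective by recording the history as in \cite{Ben}.

\begin{lemma}\label{lem:machine}
From $F$ one can compute a planar machine with states $\St$ and $\Ha$ such that:
\begin{itemize}
\item[(M1)] the rectangles $\Delta_\iota$ of the instructions leaving a given state have disjoint projections to the $q$-axis;
\item[(M2)] the images $A_\iota\Delta_\iota$ of the instructions entering a given state have disjoint projections to the $p$-axis;
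\item[(M3)] no instruction enters $\St$ or leaves $\Ha$, and exactly one instruction $\iota_0$ leaves $\St$, with $\Delta_{\iota_0}=I_0^2$;
\item[(M4)] all runs from $\{\St\}\times I_0^2$ use the same sequence of instructions, which is infinite if $F$ runs forever and ends in $\Ha$ if $F$ halts.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q\ge2$ be a common multiple of the denominators. For each residue $0\le r<Q$, either $F$ halts at all positive integers $Qn+r$, or it maps them to $a_rn+b_r$, with integers $a_r\ge1$ and $b_r\ge0$. In the first case call $r$ \emph{halting}, and put $a_r=1$, $b_r=0$. Let $\tau_0,\dots,\tau_Q$ be increasing rational affine maps of $I_0$ into itself with disjoint images. The instructions are as follows.
\[
\begin{array}{lll}
\text{instruction}&\text{domain in }[0,1]^2&\text{image of }(p,q)\\ \hline
\St\to\mathsf D_0& p,q\in I_0&(\tau_Q(p),\,4^{-n_0}q)\\
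\mathsf D_r\to\mathsf D_{r+1}\quad(r<Q-1)& q\in I_+&(p,\,4q)\\
\mathsf D_{Q-1}\to\mathsf D_0& q\in I_+&(p/4,\,4q)\\
\mathsf D_r\to\mathsf M_r& q\in I_0&(p,\,q)\\
\mathsf M_r\to\mathsf M_r& p\in I_+&(4p,\,4^{-a_r}q)\\
\mathsf M_r\to\mathsf D_0\quad(\text{to }\Ha\text{ instead if $r$ is halting})& p\in I_0&(\tau_r(p),\,4^{-b_r}q)
\end{array}
\]
Say that $(p,q)$ represents the counters $(i,j)$ if $4^ip$ and $4^jq$ lie in $I_0$. The first instruction produces the counters $(0,n_0)$. From $\mathsf D_0$ with counters $(0,Qn+r)$, the machine reaches $\mathsf M_r$ with $(n,0)$, and leaves it with $(0,a_rn+b_r)$. This gives (M3) and (M4).

Properties (M1) and (M2) hold at every state other than the $\mathsf M_r$, where they hold with $p$ and $q$ exchanged. At those states we use the coordinates $(1-q,p)$ in place of $(p,q)$. This preserves orientation.
\end{proof}

\subsection{A third-order recurrence}

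We pass to homogeneous coordinates $v=(w,p,q)\in\R^3$, in which the point $\zeta$ corresponds to the ray through $(1,\zeta)$. Let $\hat A_\iota(w,p,q)=(w,p',q')$ be the linear map induced by $A_\iota$. We factor it into steps that replace one coordinate at a time.

\begin{lemma}\label{lem:forms}
One can compute a rational $0<\epsilon\le\frac1{10}$ and, for each instruction $\iota:s\to s'$, an integer $L=L_\iota$ and rational linear forms $\ell_0,\dots,\ell_{L+2}$ on $\R^3$ such that:
\begin{itemize}
\item[(i)] $L\equiv0\pmod4$ if $s'\ne\Ha$, and $L\equiv2\pmod4$ if $s'=\Ha$;
\item[(ii)] $(\ell_0,\ell_1,\ell_2)=(w+\epsilon p,\,w,\,w+\epsilon q)$ and $(\ell_L,\ell_{L+1},\ell_{L+2})=(w+\epsilon p',\,w,\,w+\epsilon q')$;
\item[(iii)] the determinants $\det(\ell_{j-1},\ell_j,\ell_{j+1})$ are nonzero and alternate in sign;
\item[(iv)] $|\ell_j-1|\le\frac1{10}$ on $\{1\}\times\Delta_\iota$.
\end{itemize}
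\end{lemma}

\begin{proof}
We look for $\ell_j=w+\epsilon\xi_j$ with $\xi_j$ independent of $\epsilon$. Let $d_j$ be the form $\xi_j-\xi_{j-1}$ modulo $w$, viewed as a vector in the plane with basis $p,q$. Then
\[
\det(\ell_{j-1},\ell_j,\ell_{j+1})=\epsilon^2\det(d_j,d_{j+1})+O(\epsilon^3).
\]
For small $\epsilon$ it therefore suffices to find rational vectors with
\[
(d_1,d_2)=(-p,q),\qquad(d_{L+1},d_{L+2})=(-p',q'),\qquad d_2+\dots+d_{L+1}=0,
\]
and with $\det(d_j,d_{j\pm1})<0$ for odd $j$.

Both prescribed pairs are negatively oriented bases. Join them by a continuous path of such bases along which the first vector makes at least one full turn. Take the intermediate pairs $(d_{2k+1},d_{2k+2})$ to be rational approximations of finely spaced points of this path. For every large even $L$ the sign conditions then hold, and $d_3,\dots,d_L$ positively span the plane. Rescaling these vectors by suitable positive rationals gives the sum condition and preserves the signs. Since rational data satisfying (i)--(iv) exist, they can be found by exhaustive search.
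\end{proof}

Next we insert scale factors. Give each state $s$ two \emph{multipliers} $\rho_s,\rho_s'$, and give each instruction $\iota:s\to s'$ its own multipliers $\rho_3,\dots,\rho_L$. For this instruction put $(\rho_1,\rho_2)=(\rho_s,\rho'_s)$ and $(\rho_{L+1},\rho_{L+2})=(\rho_{s'},\rho'_{s'})$, and define
\[
z_0=\ell_0/\rho_1,\qquad z_1=\ell_1,\qquad z_j=\rho_2\cdots\rho_j\,\ell_j\quad(2\le j\le L+2).
\]
Then $(z_0,z_1,z_2)=E_sv$ and $(z_L,z_{L+1},z_{L+2})=E_{s'}\Lambda_\iota v$, where
\[
E_sv=\bigl((w+\epsilon p)/\rho_s,\ w,\ \rho_s'(w+\epsilon q)\bigr),\qquad\Lambda_\iota=\rho_2\cdots\rho_{L+1}\,\hat A_\iota .
\]
We take all multipliers other than $\rho_\St$ and $\rho'_\Ha$ to be distinct powers of $\frac12$, at most $\frac1{32}$, and so small that
\begin{equation}\label{eq:contract}
|\Lambda_\iota v|\le|v|/2\qquad\text{for all $\iota$ and all }v\in\R^3.
\end{equation}
Let $\sigma$ be one quarter of the smallest of them. Put $\rho_\St=1$ and $\rho'_\Ha=\sigma/8$.

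A \emph{label} is a pair $\alpha=(\iota,j)$ with $2\le j\le L_\iota+1$. By (iii) there is a linear form $h_\alpha$ with
\begin{equation}\label{eq:rec}
z_{j+1}=h_\alpha(z_{j-2},z_{j-1},z_j),
\end{equation}
and the alternation of signs says that \emph{the coefficient of its first argument is negative}.

By (iv), the range of $z_j/z_{j-1}$ on $\{1\}\times\Delta_\iota$ is a compact subinterval of $(\frac34\rho_j,\frac43\rho_j)$. Ranges belonging to different multipliers are disjoint. Two labels share a multiplier only if both have $j=2$ and their instructions leave the same state, or both have $j=L_\iota+1$ and their instructions enter the same state. The ratios are then $\rho_s'(1+\epsilon q)$, respectively $\rho_{s'}/(1+\epsilon p')$, so the ranges are disjoint by (M1) and (M2). We may thus choose pairwise disjoint compact rational intervals
\[
J_\alpha\subset(2\sigma,\tfrac1{24}],
\]
each containing the corresponding range in its interior.

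We add one last label, also called $\Ha$, with
\[
J_\Ha=[\tfrac3{32}\sigma,\tfrac16\sigma],\qquad h_\Ha(z_0,z_1,z_2)=\tfrac14z_2-\tfrac1{16}\rho_\Ha\rho'_\Ha z_0 .
\]
If $(z_0,z_1,z_2)=E_\Ha(1,\zeta)$ with $\zeta\in[0,1]^2$, then
\begin{equation}\label{eq:halt}
z_2/z_1\in\operatorname{int}J_\Ha,\qquad z_2/8<h_\Ha(z_0,z_1,z_2)<z_2/4 .
\end{equation}

\section{Construction of the logarithmic system}\label{sec:constr}

Indices of coordinates are now taken modulo $4$. We write $m=\min(u_1,u_2)$ and $\bar m=\max(u_1,u_2)$.

\subsection{Tubes}

A \emph{tube} is one of the closed cones listed below, together with a direction. We discard those with empty interior, so each tube is the closure of its interior.

For each $i$ and all labels $\alpha\ne\Ha$ and $\beta$, the \emph{ordinary tube} $T_i(\alpha,\beta)$ has direction $-\e_i$. It consists of the points $u\ge0$ with
\begin{gather*}
u_{i+2}\in u_{i+1}J_\alpha,\qquad u_{i+3}\in u_{i+2}J_\beta,\qquad u_i\ge\tfrac{\sigma}{16}u_{i+3},\\
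u_{i+3}\le h_\alpha(u_i,u_{i+1},u_{i+2}),\qquad u_i\ge h_\beta(u_{i+1},u_{i+2},u_{i+3}).
\end{gather*}
In this tube three coordinates hold $z_{j-2},z_{j-1},z_j$, while $u_i$ falls from $z_{j-3}$ to $z_{j+1}$.

Four more tubes lead from the end of the computation back to its beginning. Put $K_3=1/\rho'_\St$ and $K_4=K_3/(1+\frac34\epsilon)$, so that $(K_3,K_4,1)$ is a positive multiple of $E_\St(1,\frac34,\frac34)$. Choose a rational $0<\nu\le\frac1{10}$ such that
\begin{equation}\label{eq:nu}
\text{every point within $4\nu$ of $(K_3,K_4,1)$ equals $wE_\St(1,\zeta)$ with $w>0$, $\zeta\in\operatorname{int}I_0^2$.}
\end{equation}
Let $\beta_0=(\iota_0,2)$ and
\[
g_0=u_2+u_4-u_1,\qquad g_1=u_4+\nu u_3-K_4u_1,\qquad g_2=u_3-\nu u_2-K_3u_1 .
\]
The four tubes, with directions $-\e_1$, $\e_4$, $\e_3$ and $-\e_2$ respectively, are
\begin{align*}
T_\Ha&=\{u\ge0:\ u_3\in u_2J_\Ha,\ \tfrac18u_3\le u_4\le\tfrac14u_3,\ u_4\le h_\Ha(u_1,u_2,u_3),\ g_0\le0\},\\
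T_4^+&=\text{the closure of }\{\bar m\le4m,\ |u_3|\le\sigma m,\ u_4\ge-m,\ g_1\le0\}\setminus T_\Ha,\\
T_3^+&=\{\bar m\le4m,\ u_3\ge-m,\ u_4\le2K_3u_1,\ g_1\ge0,\ g_2\le0\},\\
T_\St&=\{u\ge0:\ u_1\in u_4J_{\beta_0},\ u_3\le2u_4,\ u_2\ge\tfrac\sigma{16}u_1,\ g_2\ge0,\ u_2\ge h_{\beta_0}(u_3,u_4,u_1)\}.
\end{align*}
A tube with direction $-\e_i$ is said to be of \emph{type $i$}. All coordinates of a nonzero point of such a tube are positive. For instance, if $u_{i+1}=0$ in $T_i(\alpha,\beta)$, then $u_{i+2}=u_{i+3}=0$, and $0\le h_\alpha(u_i,0,0)$ forces $u_i=0$. Similarly, $m>0$ at nonzero points of $T_3^+$ and $T_4^+$.

\begin{lemma}\label{lem:disjoint}
Tubes with different directions have disjoint interiors.
\end{lemma}

\begin{proof}
Put $r_i=u_i/u_{i-1}$, so that $r_1r_2r_3r_4=1$.

\emph{Types $i$ and $i+2$.} A tube of type $i$ other than $T_\St$ has $r_{i+2},r_{i+3}<1$, and the four ratios cannot all be less than $1$. In $T_\St$ we have $u_3>u_1$, whereas in type $4$ we have $u_3<u_1$.

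\emph{Types $i-1$ and $i$.} Both tubes constrain the ratio $r_{i+2}$. For types $1$ and $2$ this ratio is $r_4$. It is at most $\frac1{24}$ in ordinary tubes, lies in $[\frac18,\frac14]$ in $T_\Ha$, and is at least $\frac12$ in $T_\St$. In all the cases not settled by this, each tube confines $r_{i+2}$ to the interval of a label. If the tubes meet away from $0$, these labels coincide, say with $\alpha$. The tubes then lie on opposite sides of the hyperplane $u_{i-1}=h_\alpha(u_i,u_{i+1},u_{i+2})$.

\emph{The tubes $T_3^+$ and $T_4^+$.} They are separated from each other by $g_1$. They have $r_2\ge\frac14$, while types $3$ and $4$ have $r_2\le\frac1{24}$. The tube $T_4^+$ has $u_3\le\sigma m$, while ordinary tubes of type $1$ have $u_3>2\sigma u_2$, and tubes of type $2$ have $u_3>u_1$. It avoids the interior of $T_\Ha$ by definition. In $T_3^+$ we have $u_3\le(K_3+4\nu)u_1$ and $u_4\ge K_4u_1-\nu u_3$, which give $u_4>u_3/2$. This excludes all tubes of types $1$ and $2$ except $T_\St$, which is separated from $T_3^+$ by $g_2$.
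\end{proof}

\subsection{The complement of the tubes}

Put $M=24K_3$ and
\[
\theta(u)=M\max(0,\,u_2-u_1/8),\qquad G(u)=(u_1,\ u_2,\ u_3-\theta(u),\ u_4-\theta(u)).
\]
On tubes of types $3$ and $4$ we have $\theta=0$. At nonzero points of $T_3^+$ and $T_4^+$ we have $\theta\ge3K_3u_1>\max(u_3,u_4)$. So $a\cdot G<0$ at every nonzero point of a tube with direction $a$.

Let $\mathcal B$ be the closure of the complement of the union of all tubes. For $a\in\mathcal A$, let $\mathcal C_a$ be the union of the tubes with direction $a$ and the set $\{u\in\mathcal B:-a\cdot G(u)=|G(u)|\}$. The sets $\mathcal C_a$ are finite unions of closed rational polyhedral cones, and they cover $\R^4$. Since $G$ vanishes only at $0$,
\begin{equation}\label{eq:sign}
a\cdot G(u)<0\qquad\text{for all }u\in\mathcal C_a\setminus\{0\}.
\end{equation}

\subsection{The pump}

Put
\[
\pi=\min\{u_3-u_4,\ \ u_4-\tfrac12u_3,\ \ \tfrac12\sigma m-u_3,\ \ 3m-\bar m\},\qquad\pi_i=\min\{\pi,\ 2m-u_i\}\quad(i=1,2).
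\]
The logarithmic system of the program $F$ is \eqref{eq:log} with
\begin{equation}\label{eq:phi}
\varphi_a(u)=\begin{cases}\max\{-\dist(u,\mathcal C_a),\ \pi_i(u)\},&a=\e_i,\ i=1,2,\\ -\dist(u,\mathcal C_a),&\text{otherwise.}\end{cases}
\end{equation}
Distances are taken in the maximum norm, so these functions are PL and computable from $F$.

To follow a path through the pump we use the closed cones $U_*\subset U_0\subset U$ and $U_1$, defined by
\begin{align*}
U_*&=\{\bar m\le2m,\ \ \tfrac1{16}\sigma m\le u_3\le\tfrac14\sigma m,\ \ \tfrac13u_3\le u_4\le\tfrac12u_3\},\\
U_0&=\{\bar m\le3.2m,\ \ |u_3|\le0.6\sigma m,\ \ \tfrac13u_3-\tfrac1{400}\sigma m\le u_4\le\tfrac12m\},\\
U&=\{\bar m\le3.5m,\ \ |u_3|\le0.8\sigma m,\ \ \tfrac13u_3-\tfrac1{200}\sigma m\le u_4\le u_1\},\\
U_1&=U\cap\{u_4=u_1\}.
\end{align*}
In $T_\Ha$ we have $\frac13u_3-u_4\ge\frac1{12}u_3\ge\frac1{128}\sigma m$, so $T_\Ha\cap U=\{0\}$. Comparing the remaining inequalities gives
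\begin{equation}\label{eq:nest}
\{\pi\ge0\}\setminus\{0\}\subset\operatorname{int}U_0,\qquad U\setminus\{0\}\subset\operatorname{int}T_4^+ .
\end{equation}

\subsection{Ideal paths}

An \emph{ideal path} is a finite broken line in $\{\pi<0\}$ with the following two properties.
\begin{itemize}
\item Each leg is traversed in some direction $a\in\mathcal A$ and, except at corners, meets no cone $\mathcal C_b$ with $b\ne a$.
\item Near a corner where the direction changes from $a$ to $b$, only the cones $\mathcal C_a$ and $\mathcal C_b$ are present. They coincide there with $\{g\le0\}$ and $\{g\ge0\}$, for a linear form $g$ with $g(a)>0$ and $g(b)>0$.
\end{itemize}

For $s\ne\Ha$ and $v\in\R^3$, let $[v]_s$ be the point with $(u_3,u_4,u_1)=E_sv$ and $u_2=u_1/8$. For $\iota:s\to s'$, call $\zeta\in\Delta_\iota$ \emph{admissible} if it lies in the image of an instruction entering $s$ (unless $s=\St$), and $A_\iota\zeta$ lies in the domain of an instruction leaving $s'$ (unless $s'=\Ha$). The admissible points form a compact set, and the runs in (M4) use only admissible points.

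\begin{lemma}\label{lem:ideal}
There are ideal paths
\begin{itemize}
\item[(i)] from each nonzero point of $U_1$ to a point $[w(1,\zeta)]_\St$ with $w>0$ and $\zeta\in\operatorname{int}I_0^2$;
\item[(ii)] from $[v]_s$ to $[\Lambda_\iota v]_{s'}$, for $\iota:s\to s'\ne\Ha$;
\item[(iii)] from $[v]_s$ to a point of $\operatorname{int}U_*$ with $u_4=0.4u_3$, for $\iota:s\to\Ha$.
\end{itemize}
In (ii) and (iii), $v=w(1,\zeta)$ with $w>0$ and $\zeta$ admissible for $\iota$, and the path lies in $\R^4_{>0}$.
\end{lemma}

\begin{proof}
(i) Move along $\e_4$ in $T_4^+$ until $g_1=0$, along $\e_3$ in $T_3^+$ until $g_2=0$, and along $-\e_2$ in $T_\St$ until $u_2=u_1/8$. After the second corner, $(u_3,u_4,u_1)/u_1$ is within $4\nu$ of $(K_3,K_4,1)$, so \eqref{eq:nu} applies. In particular $u_1/u_4\in\operatorname{int}J_{\beta_0}$ and $h_{\beta_0}(u_3,u_4,u_1)\le u_1/24$.

(ii) Initially $u_{j+3}=z_j$ for $j=0,1,2$. For $j=3,\dots,L+2$ in turn, lower $u_{j+3}$ to $z_j$. Since $4$ divides $L$, we now have $(u_3,u_4,u_1)=E_{s'}\Lambda_\iota v$. Finally, lower $u_2$ to $u_1/8$. By \eqref{eq:rec}, and because each $h_\alpha$ is decreasing in its first argument, every leg lies in the ordinary tube labelled by the two ratios of its fixed coordinates. Admissibility supplies the labels of the first and last legs. The one exception is the first leg when $s=\St$, which lies in $T_\St$.

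(iii) Proceed as in (ii) up to $j=L+2$. Since $L\equiv2\pmod 4$, we now have $(u_1,u_2,u_3)=E_\Ha\Lambda_\iota v$. Lower $u_4$ to $h_\Ha(u_1,u_2,u_3)$ in $T_4((\iota,L+1),\Ha)$. By \eqref{eq:halt} this leads into $T_\Ha$. There lower $u_1$ until $g_0=0$, and then raise $u_4$ in $T_4^+$ to $0.4u_3$. At the end $m=u_2$, $\bar m<2m$ and $u_3\in mJ_\Ha$, so the point is interior to $U_*$.

In all three cases every point other than a corner is interior to its tube. At a corner all inequalities defining the two tubes are strict, except the one they share. So the two tubes fill a neighborhood of the corner as complementary half-spaces, and by Lemma \ref{lem:disjoint} the cones $\mathcal C_a$ have the required local form. The form $g$ is $g_0$, $g_1$, $g_2$ or $h_\alpha(u_i,u_{i+1},u_{i+2})-u_{i-1}$, and in each case it is positive on both directions at that corner. Lastly, $\pi<0$ outside $\operatorname{int}T_4^+$ by \eqref{eq:nest}, and on the two legs in $T_4^+$ we have $u_4>u_3$ or $u_4<u_3/2$.
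\end{proof}

Lemma \ref{lem:ideal} gives finitely many families of paths: the family (i), and one for each instruction. Within a family, the directions, the corner hyperplanes and the initial and final hyperplanes are fixed. So the endpoint is a linear function of the initial point. The initial points, together with $0$, form a closed cone. A path remains ideal when its initial point is moved slightly. We may therefore enlarge each of these cones to a closed conic neighborhood in the initial hyperplane. We call the enlarged families \emph{stages}.

\section{Four-species $\kappa$-variable systems: permanence and extinction}

Fix $\eta$. In this section ``large'' means larger than a constant depending only on $F$ and $\eta$.

\subsection{Three estimates}

\begin{lemma}\label{lem:descent}
Let $V=3M(|G_1|+|G_2|)+|G_3|+|G_4|$. Then $c|u|\le V(u)\le C|u|$. Along an $\eta$-path, $\dot V\le-\eta/2$ at almost all times at which $u\notin U_0$ and $|u|$ is large.
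\end{lemma}

\begin{proof}
The bounds hold because $V$ is homogeneous and positive away from $0$. If $a\cdot G(u)<0$, then near $u$ the slope of $V$ in the direction $a$ is at most $-1$. This is clear for $a=\pm\e_3,\pm\e_4$, and for $a=\pm\e_1,\pm\e_2$ the slope is at most $-3M+2M$. By \eqref{eq:sign}, at least one such direction has $u\in\mathcal C_a$, and so $\varphi_a(u)\ge0$.

If $a\cdot G(u)\ge0$, then $\dist(u,\mathcal C_a)\ge c|u|$, by \eqref{eq:sign} and compactness of the unit sphere. Likewise $\pi\le-c|u|$ outside $U_0$, by \eqref{eq:nest}. So these directions have $\varphi_a\le-c|u|$. Since $V$ is Lipschitz, adding the contributions of the eight directions gives $\dot V\le-\eta+Ce^{-c|u|}$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $\Gamma$ be an ideal path of a stage, with initial point of large norm. Every $\eta$-path with the same initial point stays within distance $C$ of $\Gamma$ until, after a finite time, it meets the final hyperplane within distance $C$ of the endpoint of $\Gamma$.
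\end{lemma}

\begin{proof}
Let $R$ be the norm of the initial point. Cut $\Gamma$ at the midpoints of its inner legs, so that each piece has one corner. Consider a piece with directions $a,b$ and form $g$. By homogeneity and compactness there is $\delta>0$, uniform over the stage, with the following property. On the $2\delta R$-neighborhood of the piece we have $\pi\le-cR$, and the only cones present are $\mathcal C_a=\{g\le0\}$ and $\mathcal C_b=\{g\ge0\}$. On the $\delta R$-neighborhood, where $|g|\le CR$, it follows that
\[
\varphi_a=0,\ \ \varphi_b\le-c|g|\quad\text{if }g\le0,\qquad\qquad\varphi_b=0,\ \ \varphi_a\le-c|g|\quad\text{if }g\ge0,
\]
and that the other six exponents are at most $-cR$.

Suppose that an $\eta$-path starts within a bounded distance of the beginning of the piece. While it stays in the $\delta R$-neighborhood, write
\[
u(t)=u(0)+A(t)\,a+B(t)\,b+r(t),\qquad\dot A=k_ae^{\varphi_a},\quad\dot B=k_be^{\varphi_b},\quad|\dot r|\le Ce^{-cR}.
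\]
Since $g(a)$ and $g(b)$ are positive, $\dot g\ge c$ for large $R$. So the time spent is at most $CR$, and $|r|\le1$. While $g\le0$, the increase of $B$ is at most $C\int e^{-c|g|}\,dg\le C$. The same bound holds for the increase of $A$ while $g\ge0$.

Thus the path follows the first leg, reaches $g=0$ within a bounded distance of the corner, and follows the second leg. For large $R$ it cannot leave the neighborhood before passing the end of the piece. We apply this to the pieces in turn. The last leg is transversal to the final hyperplane, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pump}
Let an $\eta$-path start in $U_0$ with $m(0)=m_0$ large. Then it reaches $U_1$ in finite time. Until then $|u|\le Ce^{m_0}$, and no coordinate drops more than $1$ below its initial value. If the path starts in $U_*$, then $m\ge m_0^2$ on arrival.
\end{lemma}

\begin{proof}
Follow the path as long as it lies in $U$ and $m\ge m_0/2$. On $U$ the numbers $m$ and $|u|$ are comparable. By \eqref{eq:nest}, the only cone that meets $U\setminus\{0\}$ is $\mathcal C_{\e_4}$. Hence
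\[
\dot u_i=k_{\e_i}e^{\pi_i}+O(e^{-c|u|})\quad(i=1,2),\qquad\dot u_3=O(e^{-c|u|}),\qquad\eta/2\le\dot u_4\le2/\eta .
\]
Where $u_i\ge2.5m$ we have $\pi_i\le-m/2$, and there we count $k_{\e_i}e^{\pi_i}$ as an error term too. We have $|u|\ge m_0/4+|u_4|/2$. Using $u_4$ as the variable of integration, we see that the error terms have total integral less than $1$ when $m_0$ is large.

So, up to an error of $1$, the coordinates $u_1,u_2,u_4$ are nondecreasing and $u_3$ is constant. By considering the last time at which $u_i\le2.5m$, we also get
\begin{equation}\label{eq:ratio}
\bar m(t)\le\max\{\bar m(0),\ 2.5\,m(t)\}+4 .
\end{equation}
Therefore $m>m_0/2$ persists, and all inequalities defining $U$ remain strict, except possibly $u_4\le u_1$. Since $\pi_i\le u_3-u_4$,
\[
\int e^{\pi_i}\,dt\le Ce^{u_3(0)-u_4(0)}\le Ce^{m_0}.
\]
Thus $u_1,u_2\le Ce^{m_0}$, and $u_4$ catches up with $u_1$ in finite time.

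Now suppose that $u(0)\in U_*$. The path spends at least one unit of time with $0.6\,u_3(0)\le u_4\le0.9\,u_3(0)$. During this time each of the four terms defining $\pi$ is at least $cm_0$; for the last term we use \eqref{eq:ratio}. For a coordinate with $u_i=m$ we get $\pi_i\ge cm_0$. Hence $\dot m\ge\eta e^{cm_0}-1$ almost everywhere in this time interval, and $m\ge m_0^2$ from its end until the arrival.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{prop:dich}
For each $\eta$ there is $R_0$ such that the following holds.
\begin{itemize}
\item[(a)] If $F$ runs forever, then every $\eta$-path with $|u(0)|=R>R_0$ reaches the ball $\{|u|\le R_0\}$ in finite time, and satisfies $|u|\le e^{CR}$ until then.
\item[(b)] If $F$ halts, then every $\eta$-path with $u(0)\in U_*$ and $|u(0)|>R_0$ exists for all $t\ge0$. It satisfies $\min_iu_i(t)\ge c|u(0)|$ for all $t$, and $\min_iu_i(t)\to\infty$.
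\end{itemize}
\end{proposition}

\begin{proof}
We first follow a path from a point of $U_1$ of large norm. By Lemmas \ref{lem:ideal}(i) and \ref{lem:shadow} it reaches a point $[v_0]_\St$ with $v_0=w(1,\zeta)$, $w>0$ and $\zeta\in I_0^2$. Let $\iota_0,\iota_1,\dots$ be the instructions in (M4), and let $s_n$ be the state that $\iota_n$ leaves. The exact run is
\[
\bar v_0=v_0,\qquad\bar v_{n+1}=\Lambda_{\iota_n}\bar v_n .
\]
Let $C_1$ bound the error of Lemma \ref{lem:shadow} over all stages of the kind (ii), measured in the coordinates $v$.

We claim that the path visits points $[v_n]_{s_n}$ with $|v_n-\bar v_n|\le2C_1$, for as long as their norms are large. Indeed, $\bar v_n$ lies over an admissible point. So if $|v_n-\bar v_n|\le 2C_1$ and $|v_n|$ is large, then $[v_n]_{s_n}$ is an initial point of the stage of $\iota_n$. If $\iota_n$ does not enter $\Ha$, Lemma \ref{lem:shadow} and \eqref{eq:contract} give
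\[
|v_{n+1}-\bar v_{n+1}|\le C_1+\tfrac12|v_n-\bar v_n|\le2C_1 .
\]
If $\iota_n$ enters $\Ha$, the path arrives within a bounded distance of the endpoint of the ideal path from $[\bar v_n]_{s_n}$. By Lemma \ref{lem:ideal}(iii) and compactness, it then lies in $U_*$.

(a) Take $R_0$ so large that all the largeness requirements above and in the three lemmas are met at points with $|u|\ge R_0$. Follow the path until it reaches the ball. By Lemma \ref{lem:descent} it reaches the ball or $U_0$ in finite time, with $|u|\le CR$. From $U_0$ it passes to $U_1$ with $|u|\le e^{CR}$, by Lemma \ref{lem:pump}. It then follows the run, which is infinite. During the stage of $\iota_n$ we have
\[
|u|\le C|v_n|\le C(2^{-n}|v_0|+2C_1).
\]
After a further increase of $R_0$, the path must therefore reach the ball, and it obeys the stated bound.

(b) Start in $U_*$ with $m=m_0$ large. By Lemma \ref{lem:pump} the path reaches $U_1$ with $m\ge m_0^2$. The run now consists of a fixed finite number of stages, and each stage changes the norm by a factor bounded above and below. So all the norms remain large, and the path returns to $U_*$ with
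\[
m\ge cm_0^2\ge2m_0 .
\]
This round takes at least one unit of time. All coordinates stay above $cm_0$ throughout it. In the pump this follows from the definition of $U_*$ and Lemma \ref{lem:pump}. On the ideal path of stage (i) only $u_2$ decreases, and only to $u_1/8$. The remaining ideal paths lie in a closed cone contained in $\R^4_{>0}\cup\{0\}$. Repeating the round proves (b).
\end{proof}

\begin{theorem}\label{thm:four}
From a program $F$ one can compute a reaction network with four species such that:
\begin{itemize}
\item[(a)] if $F$ runs forever, the network is structurally permanent;
\item[(b)] if $F$ halts, the network has structural extinction, and the solutions in question converge to the origin.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:convex} to the functions \eqref{eq:phi}. For $i=1,\dots,4$ take the reactions
\[
y+\e_i\to y\quad(y\in Y_{\e_i}),\qquad\qquad y+\e_i\to y+2\e_i\quad(y\in Y_{-\e_i}).
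\]
The only compatibility class is $\R^4_{>0}$. Put $u_i=-N\log x_i$, so that $x^y=e^{-y\cdot u/N}$. A finite sum of positive terms is comparable to its largest term. So for any $\eta$-rate, \eqref{eq:ma} becomes
\[
\dot u=N\sum_{a\in\mathcal A}\ \sum_{y\in Y_a}\kappa_{a,y}(t)\,e^{-y\cdot u/N}a=e^{\Psi(u)}\sum_{a\in\mathcal A}k_a(t)\,e^{\varphi_a(u)}a ,
\]
where $k_a(t)\in[\eta',1/\eta']$ and $\eta'$ depends only on $\eta$ and the network. By Remark \ref{rem:time}, $u$ traces an $\eta'$-path. Let $R_0$ be given by Proposition \ref{prop:dich} for $\eta'$.

If $F$ runs forever, $u$ enters the ball of radius $R_0$. Applying part (a) whenever $|u|=R_0+1$, we get $|u|\le e^{C(R_0+1)}$ at all later times. This is structural permanence.

If $F$ halts, take the initial conditions with $u\in\operatorname{int}U_*$ and $|u|>R_0$. By part (b) the solutions satisfy $x_i\le1$, so they exist for all time, and they tend to $0$.
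\end{proof}

\section{Reversible binding networks with one degradation reaction}

The reactions in Theorem \ref{thm:four} have high order. We now replace each of them by an enzyme that assembles itself reversibly from monomers.

\begin{theorem}\label{thm:bind}
From a program $F$ one can compute a network consisting of reversible binding reactions $A+B\rightleftharpoons C$ and a single reaction $W\to0$, such that:
\begin{itemize}
\item[(a)] if $F$ runs forever, the network is structurally permanent;
\item[(b)] if $F$ halts, the network has structural extinction.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N$ and $Y_a$ be as in the proof of Theorem \ref{thm:four}. We use eight \emph{monomers} $A_1,\dots,A_8$ and a species $W$. For each $a\in\mathcal A$ and $y\in Y_a$ we build one \emph{module}. Put $(j,j')=(i,i+4)$ if $a=\e_i$, and $(j,j')=(i+4,i)$ if $a=-\e_i$. Let
\[
\omega=(y,-y)+K(1,\dots,1)+\e_{j'}\in\mathbb Z^8 ,
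\]
where $K$ is the same for all modules and so large that all entries are at least $2$. Choose a list $j_1,\dots,j_n$ in which each index $l$ occurs $\omega_l$ times. The module has its own species $Z_2,\dots,Z_n,B,B'$. With $Z_1=A_{j_1}$, its reactions are
\begin{gather*}
Z_{k-1}+A_{j_k}\rightleftharpoons Z_k\quad(2\le k\le n),\\
Z_n+A_j\rightleftharpoons B,\qquad Z_n+A_{j'}\rightleftharpoons B',\qquad B'+W\rightleftharpoons B .
\end{gather*}
The network consists of all the modules and the reaction $W\to0$.

Denote the concentrations by $x_l,z_k,b,b',w$. Let $T_l$ be the total amount of $A_l$, free or bound, and put $\mu=\min_lT_l$. The totals change only through the net fluxes
\[
\Phi=\kappa\,b-\kappa'\,b'w ,
\]
one for each module, which convert $A_j$ into $A_{j'}$. The four sums $T_i+T_{i+4}$ are conserved. They determine the compatibility class, because the span of the reaction vectors contains $W$, each bound species minus its monomers, and each $A_i-A_{i+4}$. Fix the class and $\eta$.

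All species other than $W$ are bounded by $C$, and $\dot w\le C-\eta w$. So solutions exist for all time and are bounded. After a shift of time we may assume that $w\le C$; no shift is needed if $w(0)\le1$. Each species is then consumed at a rate at most $C$ times its concentration. The species $Z_n,B,B'$ contain every monomer, so $z_n,b,b'\le\mu$. Hence
\begin{equation}\label{eq:logT}
|\dot T_l|\le C\mu\le CT_l .
\end{equation}

\emph{Lower bounds.} No concentration decreases by more than a bounded factor in unit time. So if a reaction produces a species, the concentration of that species at time $t+1$ is at least $c$ times the source monomial at time $t$.

Every bound copy of $A_l$ can be released by a bounded number of successive dissociations. Together with \eqref{eq:logT}, this gives $x_l\ge cT_l$ after a bounded time. We then apply the same observation along the binding reactions and to $B\to B'+W$. We obtain a time $t_0$, depending only on the network, such that for $t\ge t_0$
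\begin{equation}\label{eq:lower}
b\ge c\,T^\omega T_j\ \text{ in each module},\qquad\text{and all concentrations are at least }c\mu^C .
\end{equation}

\emph{Upper bounds.} Let $\tilde T_l$ be the total of $A_l$ when each $B$ and $B'$ is counted as if it were the species $Z_n$ of its module. Then $T_l/2\le\tilde T_l\le T_l$. The quantity $\tilde T_l$ decreases only when a free $A_l$ binds to some $Z_n$. Therefore
\[
\frac{d}{dt}\log\tilde T_l\ge-C\mu .
\]
This gives a comparison principle. Let $D$ be a fixed monomial in the $\tilde T_l$.
\begin{quote}
If $0\le S\le C$ and $\dot S\le CD-cS$, then eventually $S\le C'D$. If the hypotheses hold from time $0$ and $S(0)\le D(0)$, then so does the conclusion.
\end{quote}
Indeed, the ratio $r=S/D$ satisfies $\dot r\le C-(c-C\mu)r$ and $r\le C\mu^{-C}$. If $r$ exceeds a suitable constant $C'>1$, the second inequality makes $\mu$ small, and the first then gives $\dot r\le-1$.

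In a given module put $z_{n+1}=b+b'$. For $2\le l\le n+1$ let $f_l$ be the net flux from level $l-1$ to level $l$. Then
\[
\frac d{dt}(z_l+\dots+z_{n+1})=f_l\le Cz_{l-1}-\eta z_l .
\]
For $2\le k\le n$ and a small constant $\delta>0$, define $S_k=\sum_{l=k}^{n+1}\delta^{l-k}(z_l+\dots+z_{n+1})$. We use the sharper bound $f_k\le Cz_{k-1}x_{j_k}-\eta z_k$ for the first term, and obtain
\[
\dot S_k\le Cz_{k-1}x_{j_k}-\sum_{l=k}^{n+1}\delta^{l-k}(\eta-C\delta)z_l\le Cz_{k-1}x_{j_k}-cS_k .
\]
By induction on $k$, the comparison principle gives $S_k\le CT_{j_1}\cdots T_{j_k}$ eventually. In particular $z_n,b,b'\le CT^\omega$.

All entries of $\omega$ are at least $2$, so now $\dot w\le C(T_1\cdots T_8)^2-\eta w$. The comparison principle gives $w\le C(T_1\cdots T_8)^2\le C\mu^2$. Finally,
\[
\dot b\le Cz_nx_j+Cb'w-\eta b\le CT^\omega T_j-\eta b ,
\]
and one more application yields, eventually,
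\begin{equation}\label{eq:upper}
b\le CT^\omega T_j,\qquad b'w\le C\mu\,T^\omega T_j .
\end{equation}

\emph{Reduction to the logarithmic system.} Put $u_i=N\log(T_{i+4}/T_i)$. Within the class, $u$ determines the totals, and $\mu\to0$ as $|u|\to\infty$. By \eqref{eq:lower} and \eqref{eq:upper} there is $R_1$ such that $cT^\omega T_j\le\Phi\le CT^\omega T_j$ whenever $|u|\ge R_1$. The module contributes $N\Phi\,(T_j+T_{j'})/(T_jT_{j'})$ times the vector $a$ to $\dot u$. The sum $T_j+T_{j'}$ is constant, so this coefficient is comparable to
\[
T^\omega/T_{j'}=(T_1\cdots T_8)^K\,e^{-y\cdot u/N}.
\]
Thus, once \eqref{eq:lower} and \eqref{eq:upper} hold, and for as long as $|u|\ge R_1$, the point $u$ traces an $\eta'$-path. The time change is $\chi=(T_1\cdots T_8)^Ke^{\Psi}$. Neither $\eta'$ nor $R_1$ depends on the solution or on the rate functions. We may assume that $R_1$ exceeds the radius $R_0$ of Proposition \ref{prop:dich} for $\eta'$.

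If $F$ runs forever, Proposition \ref{prop:dich}(a) shows that eventually $|u|\le e^{C(R_1+1)}$. Then $\mu\ge c$, and \eqref{eq:lower} gives structural permanence.

Suppose that $F$ halts. By \eqref{eq:logT}, $u$ moves by at most a constant $C_2$ during $[0,t_0]$. Consider the initial conditions for which $|u(0)|$ is sufficiently large, the closed $C_2$-ball about $u(0)$ lies in $\operatorname{int}U_*$, $w(0)<1$, and $S(0)<D(0)$ in each of the finitely many uses of the comparison principle. They form a relatively open subset of the class. It is nonempty, because we may choose the totals first and then make all species other than the monomers very small.

For these solutions \eqref{eq:upper} holds from time $0$, and \eqref{eq:lower} holds from time $t_0$. By Proposition \ref{prop:dich}(b), applied at $t_0$, the point $u$ never enters the ball of radius $R_1$, and all $u_i$ tend to infinity. Hence $x_1,\dots,x_4\to0$.
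\end{proof}

\section{Consequences and examples}\label{sec:cons}

\subsection{Decision problems}

\begin{corollary}\label{cor:rice}
Let $\mathcal P$ be a property that holds for all structurally permanent networks and fails for all networks with structural extinction. Then the four-species networks with property $\mathcal P$ are not recursively enumerable. The same is true of the networks with property $\mathcal P$ that consist of reversible binding reactions and one degradation reaction.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:four} and \ref{thm:bind}, an enumeration would give an enumeration of the programs that run forever.
\end{proof}

The corollary applies to permanence, to persistence ($\liminf x_i>0$ for all $i$ and all positive solutions), and to weak persistence ($\limsup x_i>0$). Each of these may be required for all variable rates, for all constant rates, for almost all constant rates, for at least one choice of rates, or with all rates equal to $1$.

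\subsection{Certificates}

Consider any sufficient condition for persistence that is witnessed by a finite certificate which an algorithm can check. Examples are sweep tests, siphon conditions, and semialgebraic Lyapunov functions or families of invariant regions. The networks that have a certificate are recursively enumerable, and none of them has structural extinction. By Corollary \ref{cor:rice}, some structurally permanent four-species network has no certificate.

This remains true if arbitrary proofs are allowed as certificates. Let $F$ be a program that searches for a contradiction in ZFC, and take the network of Theorem \ref{thm:four} or Theorem \ref{thm:bind}. If ZFC is consistent, this network is structurally permanent. But ZFC then cannot prove that it is persistent for even one choice of rates, since such a proof would contradict G\"odel's second incompleteness theorem.

\subsection{Boundedness}

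In the proof of Lemma \ref{lem:convex} we may add $K'(u_1+\dots+u_4)$ instead of subtracting it. This gives sets $Y_a$ with $\max_{y\in Y_a}y\cdot u/N=\varphi_a+\Psi$. Exchange the two kinds of reactions in the proof of Theorem \ref{thm:four}, and put $u_i=N\log x_i$. The resulting four-species network is structurally permanent if $F$ runs forever. If $F$ halts, then for every choice of rates all four concentrations tend to infinity along an open set of solutions. So boundedness of trajectories is undecidable in the same rate-independent sense.

\subsection{Scope of the results}

The order of the reactions in Theorem \ref{thm:four} and the number of species in Theorem \ref{thm:bind} grow with the program. One cannot bound both, since only finitely many networks would remain. Our theorems do not bear on whether the endotactic condition is sufficient for permanence. They show that no verifiable sufficient condition is also necessary. We do not know whether four species can be reduced to three.

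\end{document}
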